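# A short proof of the strong XOR lemma for randomized query complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brody, Kim, Lerdputtipongporn and Srinivasulu proved that computing the XOR of $k$ copies of a function with error $\varepsilon$ takes $\Omega(k)$ times as many expected queries as computing one copy with error $\varepsilon/k$. We give a one-page proof from the minimax theorem for matrix games and the AM–GM inequality. It also gives a sharper tradeoff between the two error probabilities.

## 1. Introduction

Let $g:D\to\{-1,1\}$ be a total or partial Boolean function, with $\emptyset\ne D\subseteq\{0,1\}^n$. The XOR of $k$ copies of $g$ is
$$g^{\oplus k}(x_1,\dots,x_k)=g(x_1)\cdots g(x_k),\qquad x_1,\dots,x_k\in D.$$

A randomized algorithm is a distribution over decision trees. We assume that trees never repeat a query, so there are finitely many of them. The *cost* of an algorithm on an input is its expected number of queries. Let $\overline R_\varepsilon(f)$ be the least $C$ such that some algorithm for $f$ has cost at most $C$ and error at most $\varepsilon$ on every input in the domain of $f$.

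We prove the main theorem of Brody et al. [6], conjectured by Blais and Brody [4], in the following explicit form.

**Theorem 1 (strong XOR lemma).** *For every $g$, every $k\ge1$ and every $0<\varepsilon<1/2$,*
$$\frac{(1-2\varepsilon)^2}{14}\;k\,\overline R_{\varepsilon/k}(g)\;\le\;\overline R_\varepsilon(g^{\oplus k})\;\le\;k\,\overline R_{\varepsilon/k}(g).$$

Thus $\overline R_\varepsilon(g^{\oplus k})=\Theta(k\,\overline R_{\varepsilon/k}(g))$, with absolute constants for all $0<\varepsilon\le1/3$. Here $\varepsilon$ may depend arbitrarily on $k$ and $g$. Some loss as $\varepsilon\to1/2$ is unavoidable (Section 3).

### Previous results

The proof in [6] passes from expected cost to worst-case cost with aborts, and then to distributional complexity with aborts, using two results from [4]. It proves an XOR lemma in that model and converts back.

Blanc, Koch, Strassle and Tan [5] showed that direct sum theorems for query complexity imply XOR lemmas. That route first needs a strong direct sum theorem, such as the one in [4]. Ben-David and Blais [2] recover the direct sum theorem of [4] from a tensorization lemma and an equivalence lemma for a new measure, the discounted score. The paper [5] also proves a distributional XOR lemma using the hardcore theorem, but it loses a factor logarithmic in the inverse of the single-copy error. Sherstov [10] recently proved optimal XOR lemmas in the different setting of information complexity.

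### What is new

The contribution is the proof, together with the following inequality, which to my knowledge is also new.

**Theorem 2.** *For every $g$, every $k\ge1$, every $\varepsilon\ge0$ and every $0<\eta<1/2$,*
$$\overline R_\varepsilon(g^{\oplus k})\;\ge\;\left(1-\frac{2\varepsilon}{1-(1-2\eta)^k}\right)k\,\overline R_\eta(g).$$

Solving each copy separately with error $\eta$ guarantees cost $k\overline R_\eta(g)$ and error $\frac12\bigl(1-(1-2\eta)^k\bigr)$. Theorem 2 says that an algorithm with a fraction $t$ of this error must pay at least a fraction $1-t$ of this cost.

The proof has two ideas. First, we combine abstention and error into one score, for which minimax gives a hard distribution with no loss. Second, AM–GM bounds the advantage on the XOR by an average of single-copy quantities, at *every* leaf. Both bounds can be averaged, so we never have to select good leaves or good coordinates.

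Several ingredients are borrowed. Embedding one input among independent samples is the standard direct sum argument; see [3]. Independence of the blocks at a leaf, and the resulting product formula for the advantage, are used in [6, 7]. Allowing the single-copy algorithm to abstain follows [4, 6]. Our hard distribution is in the spirit of the cost-to-score minimax theorem of Ben-David and Blais [1] and the Leaf Lemma of Göös and Maystre [8]. We assume no result from these papers.

Apart from elementary inequalities, we use only von Neumann's minimax theorem [9]: for every finite real matrix $M$,
$$\max_v\min_u u^{\mathsf T}Mv=\min_u\max_v u^{\mathsf T}Mv,$$
where $u$ and $v$ range over probability vectors.

## 2. The proof

Fix $0<\eta<1/2$ and put $C=\overline R_\eta(g)$. Consider algorithms $B$ for $g$ that may either answer or abstain. Define the *score* of a run to be
$$\mathbf 1[B\text{ answers}]-\frac1\eta\,\mathbf 1[B\text{ answers wrongly}].$$

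**Lemma.** *There is a distribution $\mu$ on $D$ such that every such algorithm, run on $x\sim\mu$, satisfies*
$$\mathbb E[\text{number of queries}]\;\ge\;C\cdot\mathbb E[\text{score}].$$

*Proof.* Suppose not. Apply minimax to the matrix with rows indexed by trees, columns indexed by inputs, and entries $(\text{number of queries})-C\cdot(\text{score})$. We obtain a randomized algorithm $B$ such that
$$c_x<C\,(p_x-w_x/\eta)\qquad\text{for every }x\in D.$$
Here $c_x$ is the cost of $B$ on $x$, $p_x$ is the probability that it answers, and $w_x$ is the probability that it answers wrongly. Since $c_x,w_x\ge0$, we get $w_x<\eta p_x$ and $c_x<Cp_x$. In particular, $p_x>0$.

Now repeat $B$ with fresh coins until it answers. On every $x\in D$, this has error $w_x/p_x<\eta$ and cost $\sum_{j\ge0}(1-p_x)^jc_x=c_x/p_x<C$. Since $D$ is finite, this contradicts the definition of $C$. ∎

**Proof of Theorem 2.** Take $\mu$ from the lemma, and let $A$ be an optimal $\varepsilon$-error algorithm for $g^{\oplus k}$. Run $A$ on $X=(X_1,\dots,X_k)\sim\mu^k$. Let $L$ record the tree chosen and the leaf reached, and put
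$$a_i=\bigl|\mathbb E[g(X_i)\mid L]\bigr|\in[0,1].$$

The inputs reaching a given leaf form a product set, so $X_1,\dots,X_k$ remain independent given $L$. The output of $A$ is a sign determined by $L$. These two facts and AM–GM give
$$1-2\varepsilon\;\le\;\mathbb E\bigl[A(X)\,g^{\oplus k}(X)\bigr]\;\le\;\mathbb E[a_1\cdots a_k]\;\le\;\frac1k\sum_{i=1}^k\mathbb E[a_i^k].\tag{1}$$

Put $\alpha=1-2\eta$. For each $i$, define an algorithm $B_i$ for $g$:

> Place the input in block $i$, sample the other blocks independently from $\mu$, and run $A$. If $a_i\ge\alpha$, answer with the more likely value of $g(X_i)$ given $L$. Otherwise abstain.

The final decision depends only on $L$, so $B_i$ pays only for the queries that $A$ makes to block $i$. When the input of $B_i$ is drawn from $\mu$, the pair $(X,L)$ has the same distribution as above.

Given $L$, an answer of $B_i$ is wrong with probability $(1-a_i)/2$. The expected score of $B_i$ given $L$ is therefore $1-\frac{1-a_i}{2\eta}=\frac{a_i-\alpha}{1-\alpha}$ if $a_i\ge\alpha$, and $0$ otherwise. Hence
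$$\mathbb E[\text{score of }B_i\mid L]\;=\;\max\left\{0,\frac{a_i-\alpha}{1-\alpha}\right\}\;\ge\;\frac{a_i^k-\alpha^k}{1-\alpha^k}.\tag{2}$$
To check the inequality, view both sides as functions of $a_i$. Below $\alpha$, the right side is negative. On $[\alpha,1]$, the right side is convex and the left side is its chord.

Every query of $A$ lies in exactly one block. Applying the lemma to each $B_i$, then (2), then (1), we conclude that
$$\overline R_\varepsilon(g^{\oplus k})\;\ge\;\sum_{i=1}^k\mathbb E[\text{queries of }B_i]\;\ge\;C\sum_{i=1}^k\frac{\mathbb E[a_i^k]-\alpha^k}{1-\alpha^k}\;\ge\;kC\left(1-\frac{2\varepsilon}{1-\alpha^k}\right).\qquad∎$$

**Proof of Theorem 1.** For the upper bound, solve each copy with error $\varepsilon/k$ and take a union bound.

For the lower bound, apply Theorem 2 with error $\varepsilon/4$ and $\eta=\varepsilon/k$. Since $1-(1-2\varepsilon/k)^k\ge1-e^{-2\varepsilon}\ge\varepsilon$ for $0<\varepsilon<1/2$, we get
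$$\overline R_{\varepsilon/4}(g^{\oplus k})\;\ge\;\frac k2\,\overline R_{\varepsilon/k}(g).\tag{3}$$

The usual majority vote removes the factor $4$. Put $\gamma=1-2\varepsilon$ and $r=\lceil2/\gamma^2\rceil$. If one run errs with probability $p\le\varepsilon$, then the majority of $2r+1$ independent runs errs with probability
$$\sum_{j>r}\binom{2r+1}{j}p^j(1-p)^{2r+1-j}\;\le\;4^r p^{r+1}(1-p)^r\;\le\;\varepsilon(1-\gamma^2)^r\;\le\;\frac{\varepsilon}{e^2}\;<\;\frac\varepsilon4.$$
As $2r+1\le7/\gamma^2$, the left side of (3) is at most $(7/\gamma^2)\,\overline R_\varepsilon(g^{\oplus k})$. ∎

## 3. Remarks

**The range of $\varepsilon$.** The July 2020 version of [6] states the theorem for "all $\varepsilon>0$". This must be read with $\varepsilon$ bounded away from $1/2$, as in the conjecture of [4], which takes $\varepsilon<1/3$.

To see why, let $g$ be a single input bit, and let $k\ge2$ and $\varepsilon\le1/2$. An algorithm for $g$ with error at most $1/4$ must read the bit with probability at least $1/2$, so $k\overline R_{\varepsilon/k}(g)\ge k/2$. On the other hand, $\overline R_\varepsilon(g^{\oplus k})\le(1-2\varepsilon)k$: read all the bits with probability $1-2\varepsilon$, and otherwise guess. So the constant must tend to $0$ as $\varepsilon\to1/2$, and Theorem 1 covers every positive $\varepsilon$ for which the statement can hold.

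**What has been removed.** The July 2020 proof applies Markov's inequality in five places: to find good leaves, to find good coordinates, to find a coordinate that is queried rarely, to fix the other blocks subject to four conditions, and to truncate the simulation. It also imports two lemmas for converting between complexity measures. Here the lemma of Section 2 replaces the conversions, and inequalities (1) and (2) replace all five Markov steps.

The parameters improve as well. Before its final error reduction, that proof gives
$$\overline R_\varepsilon(g^{\oplus k})\ge\frac{k}{18000}\,\overline R_{7680000\,\varepsilon/k}(g)\qquad(\varepsilon\le1/1600).$$
At the same stage, (3) gives
$$\overline R_\varepsilon(g^{\oplus k})\ge\frac k2\,\overline R_{4\varepsilon/k}(g)\qquad(\varepsilon<1/8).$$

**Direct sum.** An algorithm that computes all $k$ values of $g$ also computes their XOR. So Section 2 also proves the strong direct sum theorem of [4] for Boolean functions.
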